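# Chamizo's bound for $\sum r(n)r(n+m)$ by repeated averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Chamizo's uniform error term for $\sum_{n\le x}r(n)r(n+m)$, valid in all ranges and for all shifts $m$. We smooth a lattice point count repeatedly, doubling the radius each time, and bound the change at each step by the Cauchy–Schwarz inequality. The spectral theorem serves only to bound operator norms. We use no pre-trace formula and no estimate for the values of cusp forms or Eisenstein series.

## 1. Introduction

Let $r(n)$ be the number of representations of $n$ as a sum of two squares, and let $\tau$ and $\sigma$ be the number and the sum of divisors. For $x\ge1$ and a positive integer $m$ with $2^k\parallel m$, put
$$
c(m)=8\,|2^{k+1}-3|\,\sigma(m/2^k),\qquad E(x,m)=\sum_{1\le n\le x}r(n)r(n+m)-c(m)\frac xm .
$$

Let $\theta$ be the infimum of the $\eta\ge0$ such that the normalized Hecke eigenvalues of Maass cusp forms of levels 1 and 2 satisfy $\lambda(m)=O(m^\eta)$. Taking $m=p^n$ shows that the Satake parameters have modulus at most $p^\theta$, so
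$$
|\lambda(m)|\le\tau(m)m^\theta\qquad\text{for $m$ coprime to the level.}\tag{1}
$$
Kim and Sarnak proved $\theta\le7/64$. We need only the trivial bound $\theta\le1/2$.

**Theorem** (Chamizo [C2, Theorem 1.1]). *For every $\epsilon>0$,*
$$
m^{-\epsilon}E(x,m)\ll
\begin{cases}
x^{2/3}&\text{if } m^{3/2+3\theta}\le x,\\
m^{(1+2\theta)/4}x^{1/2}&\text{if } m^{3/2-\theta}\le x<m^{3/2+3\theta},\\
m^{2\theta/3}x^{2/3}&\text{if } m\le x<m^{3/2-\theta},\\
m^{(1+2\theta)/3}x^{1/3}&\text{if } x<m.
\end{cases}
$$

Throughout, $\epsilon$ may change from line to line, and implied constants depend only on $\epsilon$.

### Previous work

Estermann [E] proved $E(x,m)\ll_m x^{11/12+\epsilon}$. Iwaniec [I, Theorem 12.5] treated the sum as a hyperbolic circle problem and, by Selberg's method, obtained $m^{1/3+\epsilon}x^{2/3}$ for odd $m\le x$. Chamizo treated all $m$ in [C1]. His proof of the Theorem in [C2] builds on that paper and is the simplest proof I know of.

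Assing and Humphries [AH] recently proved Chamizo's fourth moment conjecture at Heegner points, using Waldspurger's formula and the spectral large sieve. This makes unconditional the bound
$$
x^{-\epsilon}E(x,m)\ll x^{2/3}+x^{1/2}m^{(1+4\theta)/8}+(xm)^{1/3}+\min\big(x^{1/2}m^{1/4},\,x^{1/4}m^{(3+4\theta)/8}\big)
$$
for $m\le x^2$, stated in [C2, Theorem 4.1]. These are the best known exponents. That route needs the spectral expansion of [C1] and the Kuznetsov formula as well.

### What is new

The contribution here is a simpler proof of the Theorem at full strength, including the absence of any factor $x^\epsilon$. No new exponent is claimed.

A familiar soft way to count lattice points is to thicken them into bumps and apply an operator norm bound [DRS, GN]. For $m=1$ this gives only $x^{5/6+\epsilon}$. We show that iterating it recovers Selberg's exponent $2/3$, and with it the whole Theorem.

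Let $B_s$ denote integration over hyperbolic discs of radius $s$, and let $A_\rho$ denote averaging over discs of radius $\rho$. Averaging a bump of radius $\rho$ once more changes the smoothed count by an inner product involving $B_s(1-A_\rho)$. A concavity argument shows that this operator is small. We then sum over $\rho=\delta,2\delta,4\delta,\dots$.

| Ingredient of the proof in [C2] | In this proof |
|---|---|
| Pre-trace formula, applied twice | A telescoping sum |
| Selberg transform bounds in three regimes, imported from [C1] | One concavity argument for all radii |
| Local Weyl law | The trivial $L^2$ bound for a bump |
| Bound for the inverse Selberg transform of a Gaussian | Not needed |
| Mean square bound for Eisenstein series | Not needed |
| Two-parameter optimizations, separately for $m\le x$ and $m\ge x$ | A geometric mean and a geometric series |

Two ideas are retained, and both are proved below. The passage to matrices in §2 follows Iwaniec and Chamizo. The use of the Hecke relation together with the divisor bound in Lemma 3 comes from [C2, Lemma 3.1], where the key step is credited to R. Steiner.

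Telescoping over scales is the usual Littlewood–Paley device. Lemma 2 is related to the classical chord estimate for Fourier transforms of convex sets. Grimmelt and Merikoski [GM] use a related Cauchy–Schwarz principle for smooth weights, by way of the pre-trace formula.

Apart from the divisor bound and basic hyperbolic geometry, we quote only the textbook facts (F1)–(F3) in §3. All three are also needed in [C2].

## 2. From sums of squares to matrices

Let $\mathbb H$ be the upper half-plane, with hyperbolic distance $\operatorname{dist}$ and area measure $\mu$. A disc of radius $s$ has area $|D_s|=4\pi\sinh^2(s/2)\ge\pi s^2$.

For $q\in\{1,2\}$, let $M_q(m)$ be the set of integer matrices $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ of determinant $m$ with $a\equiv d$ and $b\equiv c\pmod q$. For $R>0$ put $y=\sinh^2(R/2)$ and
$$
N_q(m,R)=\#\{g\in M_q(m):\operatorname{dist}(gi,i)\le R\},\qquad S_m=\sum_{0\le n\le my}r(n)r(n+m).
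$$

**Lemma 1.** *We have $N_2(m,R)=S_m$ and $2N_1(m,R)=S_{4m}+S_{2m}$. If $m$ is odd, then $S_{2m}=S_m$.*

*Proof.* Put $\alpha=(a+d)+i(b-c)$ and $\beta=(a-d)+i(b+c)$. This identifies integer matrices with pairs of Gaussian integers satisfying $\alpha\equiv\beta\pmod2$. If $\det g=m$, then
$$
|\alpha|^2-|\beta|^2=4m,\qquad \sinh^2\frac{\operatorname{dist}(gi,i)}2=\frac{|gi-i|^2}{4\,\mathrm{Im}(gi)}=\frac{|\beta|^2}{4m}.
$$
The congruences for $q=2$ say that $2$ divides $\alpha$ and $\beta$. This gives the first identity.

For the second, consider all pairs with $|\beta|^2=n\le4my$ and $|\alpha|^2=n+4m$. If $n$ is even, then $\alpha\equiv\beta\pmod 2$ automatically. If $n$ is odd, exactly one of $\alpha$ and $i\alpha$ is congruent to $\beta$. Hence $2N_1(m,R)$ equals $S_{4m}$ plus the part of $S_{4m}$ with $n$ even. That part is $S_{2m}$, because $r(2n)=r(n)$.

Finally, if $m$ and $n$ are odd, one of $n$ and $n+2m$ is $3\bmod4$. So only even $n$ contribute to $S_{2m}$, and $S_{2m}=S_m$. ∎

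In particular, the divisor bound $r(n)\ll n^\epsilon$ gives
$$
N_q(\ell,2\rho)\ll\ell^\epsilon(1+\ell\rho^2)\qquad(\ell\ge1,\ 0<\rho\le2).\tag{2}
$$

## 3. Operator norms

In §§3–4 we fix $q$ and assume $(m,q)=1$. Put $\Gamma=M_q(1)$, and let $V$ be the area of $\Gamma\backslash\mathbb H$.

For $q=1$ we have $\Gamma=\mathrm{SL}_2(\mathbb Z)$ and $V=\pi/3$. For $q=2$, conjugation by $\begin{pmatrix}1&0\\1&1\end{pmatrix}$ carries $M_2(m)$ onto the integer matrices of determinant $m$ with even lower left entry. So $\Gamma$ is conjugate to $\Gamma_0(2)$, and $V=\pi$.

On $L^2(\Gamma\backslash\mathbb H)$ define
$$
T_mF(z)=\sum_{g\in\Gamma\backslash M_q(m)}F(gz),\qquad B_sF(z)=\int_{\operatorname{dist}(z,z')\le s}F(z')\,d\mu(z'),\qquad A_s=\frac{B_s}{|D_s|}.
$$
Up to the conjugation above, $m^{-1/2}T_m$ is the usual normalized Hecke operator of level $q$. Let $L^2_0$ be the orthogonal complement of the constants. We use the following facts.

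**(F1) Hecke algebra** [I, §8.5]. The operator $T_m$ is self-adjoint, $T_m1=\sigma(m)$, and $T_m^2=\sum_{e\mid m}e\,T_{m^2/e^2}$.

**(F2) Spectral theorem** [I, Chapters 4, 7 and 11]. The space $L^2_0$ decomposes into Hecke–Maass cusp forms and a direct integral of Eisenstein series. At levels 1 and 2 there are no exceptional eigenvalues (see also [H]), so each of these functions has Laplace eigenvalue $\frac14+t^2$ with $t$ real. Each has $T_m$-eigenvalue $\sqrt m\,\lambda(m)$, with $|\lambda(m)|\le\tau(m)$ for Eisenstein series.

**(F3) Selberg's lemma** [I, §1.8]. The operator $B_s$ multiplies every Laplace eigenfunction on $\mathbb H$ with eigenvalue $\frac14+t^2$ by a scalar $h_s(t)$ depending only on $s$ and $t$.

Thus $T_m$ and the $B_s$ are commuting self-adjoint operators, acting on $L_0^2$ by the multipliers $\sqrt m\,\lambda(m)$ and $h_s(t)$. Write $\|\cdot\|_0$ for the operator norm on $L^2_0$. It is at most the supremum of the modulus of the multiplier. In particular, (1) gives
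$$
\|T_m\|_0\ll m^{1/2+\theta+\epsilon}.\tag{3}
$$

**Lemma 2.** *For $s>0$ and $0<\rho\le1$,*
$$
\|B_s\|_0\ll s\sqrt{\sinh s},\qquad \|B_s(1-A_\rho)\|_0\ll(\rho^{3/2}+s\rho^2)\sqrt{\sinh s}.
$$

*Proof.* Write $z=\xi+ie^v$, so that $d\mu=e^{-v}d\xi\,dv$ and $\cosh\operatorname{dist}(z,i)=\cosh v+\frac12\xi^2e^{-v}$. Integrating the eigenfunctions $(\mathrm{Im}\,z)^{1/2+it}$ and $1$ over the disc of radius $s$ about $i$ gives
$$
h_s(t)=\int_{\mathbb R}w_s(v)\cos(tv)\,dv,\qquad |D_s|=\int_{\mathbb R}w_s(v)\cosh\frac v2\,dv,
$$
where $w_s(v)=\sqrt{8(\cosh s-\cosh v)_+}$. Since $w_s\le\sqrt{8\sinh s}$, we have $h_s(t)\ll s\sqrt{\sinh s}$ for real $t$. This is the first bound.

The function $w_s$ is concave on $[-s,s]$, being the square root of a concave function. By the mean value theorem, $w_s(v)\le\sqrt{8(s-|v|)_+\sinh s}$. For $u>0$ put
$$
W(v)=w_s(v+u)-2w_s(v)+w_s(v-u).
$$
Then $W\le0$ outside the set $\{v:\big||v|-s\big|<u\}$. This set has measure at most $4u$, and on it $W\le8\sqrt{u\sinh s}$. As $\int W=0$, we obtain
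$$
\int|W|=2\int W_+\le64\,u^{3/2}\sqrt{\sinh s}.
$$
The Fourier transform of $W$ is $-2(1-\cos tu)h_s(t)$. Therefore
$$
|h_s(t)|(1-\cos tu)\le32\,|u|^{3/2}\sqrt{\sinh s}\qquad(t,u\in\mathbb R).\tag{4}
$$

The multiplier of $B_s(1-A_\rho)$ is
$$
h_s(t)\Big(1-\frac{h_\rho(t)}{|D_\rho|}\Big)=\int_{-\rho}^{\rho}\frac{w_\rho(u)}{|D_\rho|}\,h_s(t)\Big[(1-\cos tu)+\Big(\cosh\frac u2-1\Big)\Big]du .
$$
The weight $w_\rho/|D_\rho|$ has mass at most $1$. By (4), the first term in the bracket contributes $O(\rho^{3/2}\sqrt{\sinh s})$. The second contributes $O(\rho^2|h_s(t)|)=O(s\rho^2\sqrt{\sinh s})$. ∎

## 4. Repeated averaging

A *$\rho$-bump* is a function $F(z)=\frac12\sum_{\gamma\in\Gamma}f(\gamma z)$, where $f$ is supported in the disc of radius $\rho$ about $i$ and
$$
0\le f\le2\rho^{-2},\qquad \int_{\mathbb H}f\,d\mu=1.
$$
For example, $f$ may be the normalized indicator function of that disc. Unfolding gives
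$$
T_mF(z)=\frac12\sum_{g\in M_q(m)}f(gz),\qquad \langle G,F\rangle=\int_{\mathbb H}Gf\,d\mu\quad\text{for $\Gamma$-invariant }G.\tag{5}
$$
In particular, $F^\circ=F-1/V$ is the orthogonal projection of $F$ onto $L_0^2$.

If $F$ is a $\rho$-bump, then $A_\rho F$ is a $2\rho$-bump. Indeed, $A_\rho f$ is nonnegative, has mass $1$, is supported within distance $2\rho$ of $i$, and is at most $1/(\pi\rho^2)\le2(2\rho)^{-2}$.

**Lemma 3.** *If $F$ is a $\rho$-bump with $\rho\le2$, then*
$$
\|F^\circ\|\ll\frac1\rho,\qquad \|T_mF^\circ\|\ll m^{1/2+\epsilon}\,\frac{Q(\rho)}\rho,\qquad\text{where } Q(\rho)=\min\big(m^\theta,\,1+\rho\sqrt m\big).
$$

*Proof.* If $f(gz)f(z)\ne0$, then $\operatorname{dist}(gi,i)\le2\rho$. So for $(\ell,q)=1$, (5) and (2) give
$$
0\le\langle T_\ell F,F\rangle=\frac12\sum_{g\in M_q(\ell)}\int_{\mathbb H}f(gz)f(z)\,d\mu(z)\le\frac{N_q(\ell,2\rho)}{\rho^2}\ll\ell^\epsilon(\rho^{-2}+\ell).
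$$
The case $\ell=1$ is the first claim. Together with (3), it gives $\|T_mF^\circ\|\ll m^{1/2+\theta+\epsilon}/\rho$. On the other hand, by (F1),
$$
\|T_mF^\circ\|^2\le\|T_mF\|^2=\sum_{e\mid m}e\,\langle T_{m^2/e^2}F,F\rangle\ll m^{1+\epsilon}(\rho^{-2}+m).\qquad∎
$$

**Proposition 4.** *Let $R>0$ and $0<\delta\le\tanh(R/2)$. Put $X=m\sinh R$ and $L=(1+R)\log(2/\delta)$. Then the error $\mathcal E_q(m)=N_q(m,R)-2\sigma(m)|D_R|/V$ satisfies*
$$
\mathcal E_q(m)\ll m^\epsilon\Big(\delta X+X^{1/2}\min\big\{\delta^{-1/2}+m^{(1+2\theta)/4}L,\ \ m^\theta\delta^{-1/2}L\big\}\Big).\tag{6}
$$

*Proof.* Let $s=R\pm2\delta$. Since $\delta<\min(1,R/2)$, we have $0<s<2R$ and $\sinh s\ll\sinh R$.

Put $\rho_j=2^j\delta$, and choose $J$ with $1\le\rho_J<2$. Then $J+1\ll\log(2/\delta)$. Starting from a $\delta$-bump $F_0$, built from a function $f$, define
$$
F_{j+1}=A_{\rho_j}F_j,\qquad I_j=\langle B_sT_mF_j^\circ,F_j^\circ\rangle .
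$$
Each $F_j$ is a $\rho_j$-bump, and $F_{j+1}^\circ=A_{\rho_j}F_j^\circ$.

*Reduction to $I_0$.* By (5),
$$
\frac{2\sigma(m)|D_s|}V+2I_0=2\langle B_sT_mF_0,F_0\rangle=\sum_{g\in M_q(m)}\ \iint_{\operatorname{dist}(z,z')\le s}f(z)f(gz')\,d\mu(z)\,d\mu(z').
$$
Each function $f(z)f(gz')$ has total mass $1$. On its support, $\operatorname{dist}(z,z')$ differs from $\operatorname{dist}(gi,i)$ by at most $2\delta$. So the right side is at most $N_q(m,R)$ when $s=R-2\delta$, and at least $N_q(m,R)$ when $s=R+2\delta$. Moreover
$$
\sigma(m)\big(|D_s|-|D_R|\big)\ll m^\epsilon\delta X.
$$
It therefore suffices to bound $I_0$ for both values of $s$.

*Telescoping.* The functions are real, and the operators are self-adjoint and commute. Hence, for $j<J$,
$$
I_j-I_{j+1}=\big\langle B_s(1-A_{\rho_j})\,T_mF_j^\circ,\ F_j^\circ+F_{j+1}^\circ\big\rangle .
$$
By the Cauchy–Schwarz inequality and Lemmas 2 and 3, this is
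$$
\ll(\rho_j^{3/2}+R\rho_j^2)\sqrt{\sinh R}\cdot\frac{m^{1/2+\epsilon}Q(\rho_j)}{\rho_j}\cdot\frac1{\rho_j}=m^\epsilon X^{1/2}(\rho_j^{-1/2}+R)\,Q(\rho_j).
$$
In the same way, the bound for $\|B_s\|_0$ gives $I_J\ll m^\epsilon X^{1/2}R\,Q(\rho_J)$. Adding these estimates,
$$
I_0\ll m^\epsilon X^{1/2}\sum_{j=0}^J(\rho_j^{-1/2}+R)\,Q(\rho_j).
$$

Since $Q\le m^\theta$, the sum is $O(m^\theta\delta^{-1/2}L)$. Also, the minimum of two positive numbers is at most their geometric mean, so
$$
Q(\rho)\le1+\min(m^\theta,\rho\sqrt m)\le1+m^{(1+2\theta)/4}\rho^{1/2}.
$$
The $j$th term is therefore $O\big(\rho_j^{-1/2}+(1+R)m^{(1+2\theta)/4}\big)$, and the sum is also $O(\delta^{-1/2}+m^{(1+2\theta)/4}L)$. ∎

## 5. Proof of the Theorem

Let $m\ge1$ be arbitrary, and define $R$ by $y=\sinh^2(R/2)=x/m$. Then
$$
X=m\sinh R=2\sqrt{x(x+m)},\qquad \tanh(R/2)=2x/X.
$$
Keeping $R$ and $y$ fixed, put $E_\ell=S_\ell-c(\ell)y$. Thus $E(x,m)=E_m-r(m)$.

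The main term $2\sigma(\ell)|D_R|/V$ equals $24\sigma(\ell)y$ for $q=1$ and $8\sigma(\ell)y$ for $q=2$. From the definition of $c$, we have $c(\ell)=c(2\ell)=8\sigma(\ell)$ for odd $\ell$, and $c(4\ell)+c(2\ell)=48\sigma(\ell)$ for all $\ell$. So Lemma 1 gives
$$
E_\ell=E_{2\ell}=\mathcal E_2(\ell)\quad(\ell\text{ odd}),\qquad E_{4\ell}=2\mathcal E_1(\ell)-E_{2\ell}\quad(\text{all }\ell).
$$
Hence $E_m$ is a combination, with coefficients $\pm1$ or $\pm2$, of $O(\log 2m)$ errors $\mathcal E_q(\ell)$ with $\ell\le m$ and $(\ell,q)=1$. For fixed $R$ and $\delta$, the right side of (6) increases with $m$. Since $r(m)\ll m^\epsilon$, it follows that $E(x,m)$ satisfies the bound (6) whenever $0<\delta\le2x/X$.

**The first two ranges.** Suppose $x\ge m$. Then $2x\le X\le2\sqrt2\,x$, so $\delta=\frac12x^{-1/3}$ is admissible. The first entry of the minimum in (6) gives
$$
E(x,m)\ll m^\epsilon\big(x^{2/3}+m^{(1+2\theta)/4}x^{1/2}\log^22x\big).
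$$
The logarithm can be dropped. If $x\le m^4$, it is absorbed by $m^\epsilon$. If $x>m^4$, the second term is at most $x^{5/8}\log^22x\ll x^{2/3}$, because $\theta\le\frac12$. Finally, $x^{2/3}\ge m^{(1+2\theta)/4}x^{1/2}$ exactly when $x\ge m^{3/2+3\theta}$. This proves the first two bounds.

**The last two ranges.** Suppose $x\le m^{3/2}$, and take $\delta=m^{2\theta/3}X^{-1/3}$, so that $\delta X=X^{1/2}m^\theta\delta^{-1/2}$. If $\delta\le2x/X$, then $L\ll m^\epsilon$, and the second entry of the minimum in (6) gives $E(x,m)\ll m^\epsilon\delta X$. If $\delta>2x/X$, the trivial bound $E(x,m)\ll m^\epsilon x$ gives the same estimate. In both cases
$$
E(x,m)\ll m^\epsilon\delta X\ll m^{2\theta/3+\epsilon}\big(x(x+m)\big)^{1/3}.
$$
This is the third bound when $x\ge m$ and the fourth when $x<m$. ∎

## References

[AH] E. Assing and P. Humphries, *Spectral fourth moments of Hecke–Maaß cusp forms*, arXiv:2607.13518 (2026).

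[C1] F. Chamizo, *Correlated sums of $r(n)$*, J. Math. Soc. Japan **51** (1999), 237–252.

[C2] F. Chamizo, *The additive problem for the number of representations as a sum of two squares*, Mediterr. J. Math. **19** (2022), Paper 44; arXiv:2009.01667.

[DRS] W. Duke, Z. Rudnick and P. Sarnak, *Density of integer points on affine homogeneous varieties*, Duke Math. J. **71** (1993), 143–179.

[E] T. Estermann, *An asymptotic formula in the theory of numbers*, Proc. London Math. Soc. (2) **34** (1932), 280–292.

[GM] L. Grimmelt and J. Merikoski, *Weighted averages of $\mathrm{SL}_2(\mathbb R)$ automorphic kernel, Part I: non-oscillatory functions*, arXiv:2505.00489 (2025).

[GN] A. Gorodnik and A. Nevo, *Counting lattice points*, J. Reine Angew. Math. **663** (2012), 127–176.

[H] M. N. Huxley, *Introduction to Kloostermania*, in Elementary and Analytic Theory of Numbers, Banach Center Publ. **17** (1985), 217–306.

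[I] H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed., Graduate Studies in Mathematics **53**, Amer. Math. Soc., 2002.
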